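\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\DeclareMathOperator{\COP}{COP}
\DeclareMathOperator{\psd}{PSD}
\DeclareMathOperator{\SPN}{SPN}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
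\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Semidefinite certificates for random copositive matrices]
{A random copositive matrix needs semidefinite certificates of exponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of the cone of $n\times n$ copositive matrices can be
reached by semidefinite programs of subexponential size. The main result is that
the positive semidefinite cone is already asymptotically optimal: every
spectrahedral shadow of size $e^{o(n)}$ inside the copositive cone has volume
radius at most $1+o(1)$ times that of the positive semidefinite cone. The volume
radius of the copositive cone is larger by a constant factor. Hence any such
shadow contains a random copositive matrix with probability at most $e^{-cn^2}$.
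The size bound is of the right order. Parrilo's hierarchy asymptotically gains no
volume radius at levels $r=o(n)$, and gains all of it when $r/n\to\infty$. The
proof combines Caffarelli's contraction theorem with a martingale of
matrix-valued moment functionals.
\end{abstract}

\maketitle

\section{Introduction}

Many hard optimization problems are linear programs over the cone of copositive
matrices. Testing membership in this cone is co-NP-complete \cite{MK87}, so in
practice it is replaced by a smaller cone that has a semidefinite description.
Following Blekherman's comparison of nonnegative forms and sums of squares
\cite{Ble06}, Klep, \v Strekelj and Zalar \cite{KSZ23} measured such
replacements by the volume radii of their sections. They asked for precise
constants in these comparisons, and raised the problem of quantifying how tight
Parrilo's hierarchy is. In this paper we find the sharp asymptotic value for the
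levels $r=o(n)$ of the hierarchy, and show that no other semidefinite
approximation of subexponential size does better.

\subsection{Notation}
Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices, with inner
product $\ip AB=\Tr(A^TB)$ and dimension $N=n(n+1)/2$. The trace norm, the
Frobenius norm and the operator norm are $\|\cdot\|_1$, $\|\cdot\|_2$ and
$\|\cdot\|_\infty$, and $B_1,B_2,B_\infty$ are their unit balls in $\Sym_n$. We
write $A=A_+-A_-$ for the decomposition into positive and negative spectral
parts. The vector of ones is $\one$, and
\[
J:=\one\one^T,\qquad S:=2I+J .
\]
The letters $c,C$ stand for positive constants, which may change from line to
line.

\subsection{Basic definitions}
\begin{definition}
\begin{enumerate}[\rm(1)]
\item A matrix $A\in\Sym_n$ is \textbf{copositive} if $x^TAx\ge0$ for all
$x\in\RR^n_{\ge0}$. These matrices form the cone $\COP_n$. It contains the cone
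$\psd_n$ of positive semidefinite matrices.
\item The \textbf{Parrilo cone} of level $r\ge 0$ is \cite{Par00}
\[
K_n^{(r)}:=\Big\{A\in\Sym_n\colon \Big(\sum_ix_i^2\Big)^r\sum_{i,j}a_{ij}x_i^2x_j^2
\text{ is a sum of squares}\Big\}.
\]
The cone $K^{(0)}_n=\SPN_n$ consists of the sums of a positive semidefinite
matrix and an entrywise nonnegative one.
\item A cone $K\subseteq\Sym_n$ is a \textbf{spectrahedral shadow of size $m$} if
it is a linear image of $\psd_m\cap\cV$ for a linear subspace
$\cV\subseteq\Sym_m$.
\end{enumerate}
\end{definition}

We have $\psd_n\subseteq K_n^{(r)}\subseteq\COP_n$. Gram matrices exhibit
$K_n^{(r)}$ as a spectrahedral shadow of size $\binom{n+r+1}{r+2}$, which is
$e^{o(n)}$ for $r=o(n)$ and $e^{O(n)}$ for $r=O(n)$.

\subsection{Main result}
We use the normalization of \cite{KSZ23}, in which the quartic
$\sum_{i,j}a_{ij}x_i^2x_j^2$ has mean $1$ on the unit sphere. This is the
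hyperplane
\[
\cL:=\{A\in\Sym_n\colon\ip AS=n(n+2)\},
\]
which contains $J$. For a convex cone $K\subseteq\COP_n$ the section
$K':=K\cap\cL$ is bounded. Its \textbf{volume radius} $\vrad(K')$ is the radius
of a Euclidean ball of the same $(N-1)$-dimensional volume. Only ratios of volume
radii occur below, and these do not depend on the inner product. A
\textbf{random copositive matrix} is a uniformly distributed point of $\COP_n'$.

\begin{theorem}\label{main}
\begin{enumerate}[\rm(1)]
\item\label{main1} For every $\eps>0$ there are $c>0$ and $n_0$ such that, for
$n\ge n_0$, every spectrahedral shadow $K\subseteq\COP_n$ of size at most
$e^{cn}$ satisfies
\[
\vrad(K')\le(1+\eps)\vrad(\psd_n').
\]
\item\label{main2} There is an absolute constant $C$ such that, as $n\to\infty$,
\[
e^{1/56}-o(1)\le\frac{\vrad(\COP_n')}{\vrad(\psd_n')}\le C .
\]
\item\label{main3} For all $n\ge2$ and $r\ge0$,
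\[
\vrad\big((K_n^{(r)})'\big)\ge\Big(1+\frac{n+2}{2r+2}\Big)^{-3/2}\vrad(\COP_n').
\]
\end{enumerate}
\end{theorem}

The substance of the theorem is part \ref{main1}. It assumes no symmetry of $K$
and no relation to sums of squares. Together, the three parts locate the
transition in Parrilo's hierarchy at levels proportional to $n$.

\begin{corollary}\label{cor-parrilo}
Let $r=r(n)$ and $n\to\infty$. Then
\[
\frac{\vrad\big((K_n^{(r)})'\big)}{\vrad(\psd_n')}\to1\quad\text{if }\ \frac rn\to0,
\qquad\quad
\frac{\vrad\big((K_n^{(r)})'\big)}{\vrad(\COP_n')}\to1\quad\text{if }\ \frac rn\to\infty .
\]
The least size of a spectrahedral shadow $K\subseteq\COP_n$ with
$\vrad(K')\ge0.99\vrad(\COP_n')$ is $e^{\Theta(n)}$.
\end{corollary}

\begin{corollary}\label{cor-prob}
There is an absolute constant $c>0$ such that the following holds for large $n$.
Let $K\subseteq\COP_n$ be a spectrahedral shadow of size at most $e^{cn}$, and
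let $A$ be a random copositive matrix. Then
\[
\mathbb P(A\in K)\le e^{-n^2/113},\qquad
\mathbb P\big(A+tJ\in K\text{ for some }t\le\tfrac1{100}\big)\le e^{-n^2/300}.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}[\rm(1)]
\item The usual lower bound on the minimum of $x^TAx$ over the standard simplex
is $\sup\{\lambda\colon A-\lambda J\in K\}$. For a random copositive matrix the
minimum is nonnegative, but by Corollary \ref{cor-prob} this bound is at most
$-1/100$ with overwhelming probability.
\item Taking $K=\SPN_n$ shows that a random nonnegative even quartic is a sum of
squares with probability $e^{-\Theta(n^2)}$.
\item We do not determine the limit of the ratio in Theorem
\ref{main}\ref{main2}, or prove that it exists. The constant $e^{1/56}$ is not
optimized, and the constant $c$ in part \ref{main1} is very small.
\end{enumerate}
\end{remark}

\subsection{Known results}
For $n\ge5$ the cone $\COP_n$ is not a spectrahedral shadow of any size
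\cite{BKT}, and explicit matrices separating consecutive Parrilo cones are given
in \cite{SZ26}. Such results do not say how much volume an approximation misses.
The estimates stated in \cite{KSZ23} involve large absolute constants, so they do
not distinguish $\SPN_n$ from $\COP_n$. We do not use them.

Lee, Raghavendra and Steurer \cite{LRS15} proved the first superpolynomial lower
bounds for general semidefinite relaxations, and Kothari and Lin \cite{KL26}
recently obtained exponential bounds for constraint satisfaction problems. These
results concern the error on a worst instance.

The closest average-case results concern Gaussian matrices. Montanari and Richard
\cite{MR16} computed the extremum of a Gaussian quadratic form over nonnegative
unit vectors. Bandeira, Kunisky and Wein \cite{BKW21} showed that the basic
semidefinite relaxation of this problem only recovers the eigenvalue bound, and
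gave low-degree evidence that no subexponential algorithm does better. On the
hypercube, sum-of-squares lower bounds of degree $n^\delta$ were proved in
\cite{GJJPR20}. Theorems extending a covariance matrix to pseudomoments of small
degree appear in \cite{MRX20,Kun20}.

A lower bound for typical Gaussian matrices does not give Theorem
\ref{main}\ref{main1}. A factor $1+\eps$ in the volume radius is a factor
$e^{\Theta(\eps n^2)}$ in the volume. The bulk of $K$ may therefore consist of
matrices that are exponentially atypical for any model fixed in advance, and the
argument has to adapt to the unknown uniform distribution on $K'$ itself.

\subsection{Idea of the proof and the second main result}
For a convex cone $K\subseteq\COP_n$ put
\[
K^{\le}:=\{A\in K\colon\ip AS\le n\}.
\]
If $X+\frac12J$ is completely positive, then $\ip A{X+\frac12J}\ge0$ for every
copositive $A$. Our second main result says that on a small spectrahedral shadow
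this inequality nearly holds, on average, for well-conditioned positive definite
$X$. It suffices that $X$ is centered at $I$ and is a Lipschitz function of a
Gaussian vector.

\begin{theorem}\label{lifting}
For every $\kappa\ge1$ there are $c,C>0$ with the following property. Let
$K\subseteq\COP_n$ be a spectrahedral shadow of size at most $e^{cn}$. Let $g$ be
a standard Gaussian vector of any finite dimension. Let $A=A(g)$ and $X=X(g)$ be
functions with values in $(\Sym_n,\|\cdot\|_2)$ and Lipschitz constant at most
$\kappa/\sqrt n$. Assume that
\[
A\in K^{\le}\ \text{ almost surely},\qquad
\kappa^{-1}I\preceq X\preceq\kappa I,\qquad \EE X=I .
\]
Then
\[
\EE\,\ip A{X+\tfrac12J}\ge-Cn^{5/6}.
\]
\end{theorem}

To deduce Theorem \ref{main}\ref{main1}, we modify the uniform distribution on
$K^{\le}$, at a small cost in entropy, so that Caffarelli's theorem makes it a
Lipschitz image of a Gaussian. We then choose $X$ by convex duality. Theorem
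\ref{lifting} forces a deterministic translate of $A$ to be almost positive
semidefinite with controlled trace, and this bounds the entropy of $A$.

To prove Theorem \ref{lifting}, we start from a product measure on
$\RR^n_{\ge0}$ and tilt it by random quadratic polynomials, steering its
covariance towards $X$. This is a variant of Eldan's stochastic localization
\cite{Eld13}. We keep only the moments of degree at most $cn$. The truncation
plays the role of pseudo-calibration \cite{BHK19}, and as in \cite{LRS15} we test
the resulting signed functional against a positive semidefinite factorization.
The key point is Proposition \ref{positivity}: the truncated functional stays
positive, up to an exponentially small error, on any fixed matrix-valued function
with positive semidefinite values.

\subsection{Reader's guide}
Section \ref{prelim} collects facts about volumes, coverings, factorizations and
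the differential metric, and states the two Gaussian theorems that we quote.
Theorem \ref{lifting} is proved in Section \ref{sec-lifting}. Theorem \ref{main}
and its corollaries are proved in Section \ref{sec-volume}.

\section{Preliminaries}\label{prelim}

\subsection{Sections and truncated cones}
If $A$ is copositive, then $\Tr A\ge0$ and $\ip AJ\ge0$. The next lemma shows in
particular that $K'$ and $K^\le$ are bounded. Its proof uses Krivine's rounding
\cite{Kri79}.

\begin{lemma}\label{tracenorm}
Every $A\in\COP_n$ satisfies $\|A\|_1\le4\ip AS$. Hence
$\COP_n^{\le}\subseteq4nB_1$.
\end{lemma}

\begin{proof}
Let $U\in\Sym_n$ have zero diagonal and $\|U\|_\infty\le\frac12$. The operator
norm is submultiplicative for entrywise products, so the matrix
$[\sin(\frac\pi2u_{ij})]_{i,j}$ has operator norm at most $\sinh\frac\pi4<1$.
Adding $I$ to it gives a correlation matrix. Let $s$ be the vector of signs of a
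centered Gaussian vector with this covariance. By the arcsine formula,
$\EE ss^T=I+U$. Since $\one+s\ge0$ and $\EE s=0$,
\[
\ip A{J+I+U}=\EE\,(\one+s)^TA(\one+s)\ge0 .
\]
Now let $G\in B_\infty$, and let $G_0$ be its off-diagonal part, so that
$\|G_0\|_\infty\le2$. Taking $U=-G_0/4$ gives
$\ip AG\le\Tr A+4\ip A{I+J}\le4\ip AS$.
\end{proof}

For convex cones $K_1,K_2\subseteq\COP_n$ with nonempty interior, homogeneity
gives
\begin{equation}\label{ratios}
\Big(\frac{\vrad K_1'}{\vrad K_2'}\Big)^{N-1}
=\frac{\Vol K_1'}{\Vol K_2'}
=\frac{\Vol K_1^{\le}}{\Vol K_2^{\le}}
=\frac{\int_{K_1}e^{-\ip AS}\dd A}{\int_{K_2}e^{-\ip AS}\dd A}.
\end{equation}
Let $\Delta:=\{A\in\psd_n\colon\Tr A\le1\}$. The map $A\mapsto S^{1/2}AS^{1/2}$
sends $\psd_n^\le$ onto $n\Delta$. Its determinant is $(\det S)^{(n+1)/2}$, and
$\det S=2^{n-1}(n+2)$. Therefore
\begin{equation}\label{psd-volume}
\log\Vol(\psd_n^{\le})=\log\Vol(\tfrac n2\Delta)+O(n\log n).
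\end{equation}

\subsection{Covering numbers}
Let $\mathcal N(T,B)$ be the least number of translates of $B$ that cover $T$.
Let $G$ be a standard Gaussian vector in a Euclidean space with unit ball $B_2$.
The Sudakov inequality and its dual \cite[\S3.3]{LT91} state that, for a bounded
set $T$ and the unit ball $B$ of a norm $\|\cdot\|$,
\[
\log\mathcal N(T,sB_2)\le Cs^{-2}\big(\EE\sup_{A\in T}\ip AG\big)^2,\qquad
\log\mathcal N(B_2,sB)\le Cs^{-2}(\EE\|G\|)^2 .
\]
In $\Sym_n$ we have $\EE\|G\|_\infty\le C\sqrt n$. Applying the first inequality,
and then both in succession with $s=\sqrt u$, we obtain
\begin{equation}\label{covering}
\log\mathcal N(B_1,sB_2)\le\frac{Cn}{s^2},\qquad
\log\mathcal N(B_1,uB_\infty)\le\frac{Cn}{u}\qquad(s,u>0).
\end{equation}

\subsection{Factorizations}
The following lemma combines the factorization theorem of \cite{GPT13} with a
rescaling as in \cite{BDP15}. We include the short proof.

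\begin{lemma}\label{factor}
Let $K\subseteq\COP_n$ be a spectrahedral shadow of size $m$, and let
$\cX\subseteq\RR^n_{\ge0}$ be finite. There are matrices $U(A),Q(x)\in\psd_m$,
for $A\in K$ and $x\in\cX$, such that
\[
x^TAx=\ip{U(A)}{Q(x)},\qquad \Tr Q(x)\le m,\qquad
\Tr U(A)\le\max_{z\in\cX}z^TAz .
\]
\end{lemma}

\begin{proof}
Write $K=\lambda(\psd_m\cap\cV)$ with $\lambda$ linear. After restricting to the
range of an element of $\psd_m\cap\cV$ of maximal rank, we may assume that $\cV$
contains a positive definite matrix. The dual cone of $\psd_m\cap\cV$ is then
$\psd_m+\cV^\perp$. So for each $x\in\cX$ there is $Q(x)\succeq0$ with
$x^T\lambda(U)x=\ip U{Q(x)}$ for $U\in\cV$. Let $U(A)$ be any preimage of $A$ in
$\psd_m\cap\cV$.

Compress all matrices to the range of $\sum_xQ(x)$. Choose a probability vector
$(p_x)$ that maximizes the determinant of $\bar Q=\sum_xp_xQ(x)$. Differentiating
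towards a vertex of the simplex gives $\Tr(\bar Q^{-1}Q(x))\le m$. Replace $Q(x)$
by $\bar Q^{-1/2}Q(x)\bar Q^{-1/2}$ and $U(A)$ by $\bar Q^{1/2}U(A)\bar Q^{1/2}$.
Then $\Tr U(A)=\sum_xp_x\,x^TAx$. Finally, pad with zeros to size $m$.
\end{proof}

\subsection{The differential metric}
On polynomials in $h=(h_1,\dots,h_n)$ we use the inner product for which the
monomials are orthogonal and $\|h^\alpha\|^2=\alpha!$. The coefficients may lie
in any Euclidean space. Multiplication by $h_i$ is adjoint to
$\partial_i=\partial/\partial h_i$. For a form $p$ of degree $j$,
\begin{equation}\label{euler}
\sum_i\|\partial_ip\|^2=j\|p\|^2,\qquad\sum_i\|h_ip\|^2=(n+j)\|p\|^2 .
\end{equation}
Call a finite family $(M_a)$ of $n\times n$ matrices \textbf{$b$-spread} if
\[
\sum_a\ip{M_a}U^2\le\frac bn\|U\|_2^2\qquad\text{for all } U\in\RR^{n\times n}.
\]

\begin{lemma}\label{fock}
Let $(M_a)$ be $b$-spread, let $X\in\Sym_n$, and let $p$ be a form of degree
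$j\le n$. Then
\begin{gather}
\sum_a\|(\partial^TM_a\partial)p\|^2\le\frac{bj^2}n\|p\|^2,\label{down}\\
\sum_a\|(h^TM_a\partial)p\|^2\le2bj\|p\|^2,\qquad
\sum_a\|(h^TM_ah)p\|^2\le6bn\|p\|^2,\label{up}\\
\|(h^TXh)p\|\le\|X\|_\infty\sqrt{2n(j+2)}\,\|p\|.\label{single}
\end{gather}
\end{lemma}

\begin{proof}
Applying the definition coordinatewise, we get
\[
\sum_a\Big\|\sum_{i,k}(M_a)_{ik}w_{ik}\Big\|^2\le\frac bn\sum_{i,k}\|w_{ik}\|^2
\]
for any vectors $w_{ik}$. Take for $w_{ik}$ the forms $\partial_i\partial_kp$,
$h_i\partial_kp$ and $h_ih_kp$, and use \eqref{euler} twice. This proves
\eqref{down} and \eqref{up}. If $q$ is a form of degree $j+2$, then
\[
\ip q{(h^TXh)p}=\sum_{i,k}X_{ik}\ip{\partial_iq}{h_kp}
\le\|X\|_\infty\sqrt{(j+2)(n+j)}\,\|q\|\,\|p\|,
\]
which proves \eqref{single}.
\end{proof}

\subsection{The theorems of Caffarelli and Gordon}

\begin{theorem}[Caffarelli \cite{Caf00}]\label{caffarelli}
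Let $\theta>0$. A probability measure on $\RR^N$ with density proportional to
$e^{-\theta|z-z_0|^2/2}$ on a convex body, and zero elsewhere, is the image of
the standard Gaussian measure under a map with Lipschitz constant at most
$\theta^{-1/2}$.
\end{theorem}

\begin{theorem}[Gordon \cite{Gor88}]\label{gordon}
Let $G$ be an $(n+1)\times n$ matrix with independent standard Gaussian entries,
and let $T$ be a compact subset of the unit sphere of $\RR^n$. Put
$w(T)=\EE\max_{v\in T}\ip gv$, where $g$ is standard Gaussian in $\RR^n$. For
$t>0$, with probability at least $1-e^{-t^2/2}$,
\[
\min_{v\in T}|Gv|\ge\sqrt n-w(T)-t .
\]
\end{theorem}

\section{Proof of the second main result}\label{sec-lifting}

In this section we keep the assumptions of Theorem \ref{lifting}, and all
constants depend only on $\kappa$. We may assume that $n$ is large, since Lemma
\ref{tracenorm} handles bounded $n$.

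\subsection{A martingale of moment functionals}
Let $\pi$ be the law of a vector $y\in\RR^n$ with independent coordinates, equal
to $\sqrt2$ with probability $\frac13$ and to $-1/\sqrt2$ with probability
$\frac23$. They have mean $0$ and variance $1$. Put
\[
x:=y+\frac{\one}{\sqrt2}\in\cX:=\Big\{0,\frac3{\sqrt2}\Big\}^n,
\qquad\text{so that}\qquad \EE_\pi xx^T=I+\tfrac12J .
\]

Write $g=W_1$ for a standard Brownian motion $W_t=(W_t^a)_a$, and let
$X_t:=\EE[X(W_1)\mid W_t]$ for $0\le t\le1$. Then $X_0=I$, $X_1=X$ and
$\kappa^{-1}I\preceq X_t\preceq\kappa I$. As a function of $W_t$, the matrix
$X_t$ is a Gaussian average of translates of $X(\cdot)$, so it is
$\kappa/\sqrt n$-Lipschitz. By It\^o's formula,
\[
\dd X_t=\sum_aV_a\,\dd W^a_t,
\]
where the symmetric matrices $V_a=V_a(t)$ are the partial derivatives of this
function. They form a $\kappa^2$-spread family. Define
\[
H_a:=\tfrac12X_t^{-1}V_aX_t^{-1},\qquad q_a(y):=y^TH_ay-\ip{H_a}{X_t}.
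\]
The families $(H_a)$ and $(X_tH_a)$ are $C$-spread. In particular,
\begin{equation}\label{const-term}
\sum_a\ip{H_a}{X_t}^2\le C .
\end{equation}
Below, an expression $(u/s)^{\theta s}$ is read as $1$ when $s=0$.

\begin{proposition}\label{moments}
There are constants $c_0,C>0$ and $D\ge1$ for which the following holds, with
$d=\lfloor c_0n\rfloor$. To each real function $f$ on the support of $\pi$ one
can attach, linearly in $f$, a continuous adapted process of linear functionals
$\ell^f_t\colon\RR[y]\to\RR$ with finite moments of all orders. We extend this
entrywise to matrix-valued $f$.
\begin{enumerate}[\rm(1)]
\item\label{mom1} If $\deg p\le d$, then $\ell_0^f(p)=\EE_\pi[fp]$ and
$\dd\ell_t^f(p)=\sum_a\ell_t^f(q_ap)\,\dd W_t^a$.
\item\label{mom2} If $\|f\|_2\le F$ pointwise, then for $s\le d$ and $t\le1$,
\[
\sum_{|\gamma|=s}\frac{\EE\|\ell_t^f(y^\gamma)\|_2^2}{\gamma!}
\le CF^2\Big(\frac{Dn}s\Big)^{s/2}.
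\]
\item\label{mom3} For the constant function $f=1$, the final functional
$\ell:=\ell_1^1$ satisfies
\[
\EE\,\ell(1)^2\le C,\qquad \EE|\ell(y)|^2\le Cn^{1/3},\qquad
\EE\|\ell(yy^T)-X\|_2^2\le Cn^{2/3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $d\le n/8$ for now. The constant $c_0$ is fixed in the proof of Claim 2.
Put
\[
\Gamma_t(h):=e^{h^TX_th/2},\qquad v_a(h):=\tfrac12h^TV_ah,\qquad
\mathcal D_a:=\partial^TH_a\partial+2h^TX_tH_a\partial .
\]
Let $\Pi$ discard the terms of degree greater than $d$ of a power series in $h$.
Define a polynomial $P_t(h)$ of degree at most $d$ by
\begin{equation}\label{sde}
\begin{split}
P_0&=\Pi\,\EE_\pi\big[f(y)e^{h^Ty-|h|^2/2}\big],\\
\dd P_t&=\sum_a\mathcal D_aP_t\,\dd W_t^a
-\Pi\sum_av_a\big(\tfrac12v_aP_t+\mathcal D_aP_t\big)\dd t .
\end{split}
\end{equation}
This is a finite-dimensional linear equation with bounded adapted coefficients.
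It has a unique solution, which is linear in $f$ and has finite moments of all
orders. Set
\[
Z_t:=\Gamma_tP_t,\qquad\ell_t^f(p):=\big(p(\partial)Z_t\big)(0).
\]

Since $\Gamma_t^{-1}\partial\,\Gamma_t=\partial+X_th$ and $X_tH_aX_t=\frac12V_a$,
we have $q_a(\partial)Z_t=\Gamma_t(v_a+\mathcal D_a)P_t$. Moreover,
$\dd\Gamma_t=\Gamma_t\sum_a(v_a\,\dd W_t^a+\frac12v_a^2\,\dd t)$. The product
rule and \eqref{sde} now give
\[
\dd Z_t=\sum_aq_a(\partial)Z_t\,\dd W^a_t
+\Gamma_t(1-\Pi)\sum_av_a\big(\tfrac12v_aP_t+\mathcal D_aP_t\big)\dd t .
\]
The drift has no terms of degree at most $d$. Also
$\Pi Z_0=\Pi\,\EE_\pi[fe^{h^Ty}]$. This proves \ref{mom1}.

Let $P_{t,j}$ be the homogeneous part of $P_t$ of degree $j$, and put
$\mu_j(t):=\EE\|P_{t,j}\|^2$. Thus $\mu_j=0$ unless $0\le j\le d$.

\medskip\noindent\textbf{Claim 1.} There is a constant $R\ge e$ such that
$\mu_j(0)\le F^2(Rn/j)^{j/3}$ for $0\le j\le d$.

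\smallskip\noindent\textit{Proof of Claim 1.}
The case $j=0$ is clear. Let $\mathrm{He}_k$ be the monic Hermite polynomials.
Then $\mu_j(0)=\sum_{|\alpha|=j}\|\EE_\pi f\,\mathrm{He}_\alpha\|_2^2/\alpha!$
for $j\le d$. For $0<\theta<1$ the Mehler kernel
\[
\mathcal M_\theta(u,u')=\sum_{k\ge0}\frac{\theta^k}{k!}\mathrm{He}_k(u)\mathrm{He}_k(u')
\]
is positive. So, with $y,y'$ independent of law $\pi$,
\[
\theta^j\mu_j(0)\le\EE\Big[\ip{f(y)}{f(y')}\prod_i\mathcal M_\theta(y_i,y_i')\Big]
\le F^2\big(\EE\mathcal M_\theta(y_1,y_1')\big)^n .
\]
Since $\EE\,\mathrm{He}_1(y_1)=\EE\,\mathrm{He}_2(y_1)=0$, for $\theta\le\frac12$
we have
\[
\EE\mathcal M_\theta(y_1,y'_1)\le1+(2\theta)^3\,\EE\mathcal M_{1/2}(y_1,y'_1)
\le1+C\theta^3 .
\]
Take $\theta=(j/n)^{1/3}\le\frac12$.\hfill$\square$

\medskip\noindent\textbf{Claim 2.} If $c_0$ is small enough, then
$\mu_j(t)\le F^2C^{j+1}(n/j)^{j/3}$ for $0\le j\le d$ and $t\le1$.

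\smallskip\noindent\textit{Proof of Claim 2.}
The coefficient of $\dd W^a_t$ in $\dd P_{t,j}$ is
$(\partial^TH_a\partial)P_{t,j+2}+2(h^TX_tH_a\partial)P_{t,j}$. By Lemma
\ref{fock}, the squared norms of these coefficients sum to at most
\[
C\frac{(j+2)^2}n\|P_{t,j+2}\|^2+Cj\|P_{t,j}\|^2 .
\]
The drift of $P_{t,j}$ is $-\sum_av_ap_a$, where
\[
p_a=\tfrac12v_aP_{t,j-4}+2(h^TX_tH_a\partial)P_{t,j-2}+(\partial^TH_a\partial)P_{t,j}.
\]
By Lemma \ref{fock},
$\sum_a\|p_a\|^2\le Cn(\|P_{t,j-4}\|^2+\|P_{t,j-2}\|^2+\|P_{t,j}\|^2)$.
Multiplication by $v_a$ is adjoint to $\frac12\partial^TV_a\partial$. Hence
\eqref{down} and the Cauchy--Schwarz inequality give
\[
\Big|\Big\langle P_{t,j},\sum_av_ap_a\Big\rangle\Big|
\le\frac{Cj}{\sqrt n}\|P_{t,j}\|\Big(\sum_a\|p_a\|^2\Big)^{1/2}.
\]
By It\^o's formula there is a constant $C_0$, independent of $d$, such that for
almost every $t$
\begin{equation}\label{ode}
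\mu_j'\le C_0(j+1)(\mu_{j-4}+\mu_{j-2}+\mu_j)+C_0\frac{(j+2)^2}n\mu_{j+2}.
\end{equation}

For $0\le j\le d$ put
\[
\nu_j(t):=F^2e^{5C_0(j+1)t}(Rn/j)^{j/3},
\]
and let $\nu_j=0$ otherwise. As $R\ge e$, we have $\nu_{j-4},\nu_{j-2}\le\nu_j$.
If $j+2\le d$, then
\[
\frac{(j+2)^2}n\nu_{j+2}\le(j+2)\,e^{10C_0}R^{2/3}c_0^{1/3}\,\nu_j\le(j+2)\nu_j,
\]
where we now fix $c_0\le\frac18$ small enough for the last inequality. So the
right-hand side of \eqref{ode}, evaluated at $\nu$, is at most
$5C_0(j+1)\nu_j=\nu_j'$. All coefficients in \eqref{ode} are nonnegative, and
$\mu_j(0)\le\nu_j(0)$ by Claim 1. The comparison principle for such linear
systems gives $\mu_j\le\nu_j$ on $[0,1]$.\hfill$\square$

\medskip
The left-hand side in \ref{mom2} equals $\EE\|Z_{t,s}\|^2$, where
\[
Z_{t,s}=\sum_{0\le k\le s/2}\frac{(h^TX_th/2)^k}{k!}P_{t,s-2k}
\]
is the part of $Z_t$ of degree $s$. Let $s\ge1$ and $j=s-2k$. Then
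$(n/j)^{j/6}\le e^s(n/s)^{j/4}$. By \eqref{single} and Claim 2,
\begin{align*}
\big(\EE\|Z_{t,s}\|^2\big)^{1/2}
&\le\sum_k\frac{(\kappa\sqrt{ns})^k}{k!}\,\mu_{s-2k}^{1/2}\\
&\le FC^{s+1}\Big(\frac ns\Big)^{s/4}\sum_k\frac{(\kappa s)^k}{k!}
\le FC^{s+1}e^{\kappa s}\Big(\frac ns\Big)^{s/4}.
\end{align*}
Together with Claim 2 for $j=0$, this proves \ref{mom2}.

Finally let $f=1$. Then
\[
\ell(1)=P_1(0),\qquad\ell(y)=\nabla P_1(0),\qquad
\ell(yy^T)=\ell(1)X+\nabla^2P_1(0).
\]
By Claim 2, $\mu_0\le C$, $\mu_1\le Cn^{1/3}$ and $\mu_2\le Cn^{2/3}$. The
process $P_t(0)$ is a martingale starting at $1$, with coefficients
$(\partial^TH_a\partial)P_{t,2}$. So \eqref{down} gives
\[
\EE(\ell(1)-1)^2\le Cn^{-1}\sup_t\mu_2(t)\le Cn^{-1/3}.
\]
Since $\|X\|_2^2\le\kappa^2n$ and $\|\nabla^2P_1(0)\|_2^2=2\|P_{1,2}\|^2$, part
\ref{mom3} follows.
\end{proof}

\subsection{Propagation of positivity}
The functionals $\ell_t^f$ do not come from positive measures, even if $f\ge0$.
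We show that the evolution equation and the moment bound nevertheless keep them
almost positive. The reason is that the noise acting on the negative part of a
moment matrix is proportional to that negative part, except near the top degree.
The error from the top degree is controlled by halving the degree a bounded
number of times.

\begin{proposition}\label{positivity}
Let $d$ and $D$ be as in Proposition \ref{moments}, and let $\beta>0$. Let
$\ell_t$ be a continuous adapted process of linear maps from the polynomials of
degree at most $d-2$ to $\Sym_m$, with finite moments of all orders. Assume that:
\begin{enumerate}[\rm(a)]
\item\label{pa} $\dd\ell_t(p)=\sum_a\ell_t(q_ap)\,\dd W^a_t$ whenever
$\deg p\le d-4$;
\item\label{pb} $\sum_{|\gamma|=s}\EE\|\ell_t(y^\gamma)\|_2^2/\gamma!
\le\beta(Dn/s)^{s/2}$ for $s\le d-2$ and $t\le1$;
\item\label{pc} the block matrix
$[\ell_0(y^{\alpha+\alpha'})]_{|\alpha|,|\alpha'|\le(d-2)/2}$ is positive
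semidefinite.
\end{enumerate}
Then
\[
\EE\|\ell_1(1)_-\|_2^2\le C\beta e^{-cn},
\]
with constants that do not depend on $m$.
\end{proposition}

\begin{proof}
Put $\rho:=4De^8$. For an integer $L$ with $1\le L\le(d-4)/2$, let
$\omega=\omega_L:=(\rho n/L)^{1/4}$, and consider the $m\times m$ blocks
\begin{equation}\label{blocks}
\frac{\ell_t(y^{\alpha+\alpha'})}{\omega^{|\alpha|+|\alpha'|}\sqrt{\alpha!\,\alpha'!}} .
\end{equation}
Let $M=M^L_t$ be the symmetric matrix formed by the blocks with
$|\alpha|,|\alpha'|\le L$. Let $M^+$ be the rectangular matrix formed by those
with $|\alpha|\le L$ and $|\alpha'|\in\{L+1,L+2\}$. Put
\[
\Phi_L(t):=\EE\|(M^L_t)_-\|_2^2 .
\]

\medskip\noindent\textbf{Claim 1.} $\EE\|M^+\|_2^2\le\beta e^{-4L}$.

\smallskip\noindent\textit{Proof of Claim 1.}
Fix $|\alpha|=l$ and $|\alpha'|=l'$, with $s=l+l'>L$. For $|\gamma|=s$, the sum
of $\gamma!/(\alpha!\,\alpha'!)$ over the corresponding decompositions
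$\gamma=\alpha+\alpha'$ is $\binom sl\le2^s$. By \ref{pb}, the expected squared
norms of these blocks sum to at most
\[
\beta\,2^s\omega^{-2s}\Big(\frac{Dn}s\Big)^{s/2}
=\beta\Big(\frac{4DL}{\rho s}\Big)^{s/2}\le\beta e^{-4s}.
\]
Each value of $s>L$ occurs at most twice in $M^+$.\hfill$\square$

\medskip\noindent\textbf{Claim 2.} There is a constant $C_1\ge1$, independent of
$L$, such that for $t\le t'$
\begin{equation}\label{gronwall}
\Phi_L(t')\le\Phi_L(t)+C_1L\int_t^{t'}\big(\Phi_L(u)+\beta e^{-4L}\big)\dd u .
\end{equation}

\smallskip\noindent\textit{Proof of Claim 2.}
By \ref{pa}, $\dd M=\sum_aM_a\,\dd W_t^a$. Here $M_a$ is the symmetric matrix
obtained from $M$ by replacing $\ell_t(y^{\alpha+\alpha'})$ with
$\ell_t(q_ay^{\alpha+\alpha'})$.

Regard the rows and columns as indexed by the orthonormal basis
$y^\alpha/\sqrt{\alpha!}$ of the differential metric on $\RR[y]$, tensored with
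$\RR^m$. Let $T_a$ be multiplication by $y^TH_ay$ on polynomials of degree at
most $L$. Write $T_a=T_a^\circ+T_a^+$, where $T_a^\circ$ takes values in degrees
at most $L$, and $T_a^+$ in degrees $L+1$ and $L+2$. Multiplying the column
monomial in \eqref{blocks} by $q_a$ gives
\begin{equation}\label{hankel}
M_a=MR_a+\omega^2M^+T_a^+,\qquad R_a:=\omega^2T_a^\circ-\ip{H_a}{X_t}\,I .
\end{equation}
The adjoints of $T_a^\circ$ and $T_a^+$ are restrictions of
$\partial^TH_a\partial$. We have $\omega^4(L+2)^2/n\le9\rho L$. Hence
\eqref{down} and \eqref{const-term} yield
\begin{equation}\label{rows}
\sum_aR_aR_a^T\preceq CL\cdot I,\qquad
\omega^4\sum_aT_a^+(T_a^+)^T\preceq CL\cdot I .
\end{equation}

For $\eta>0$, let $\varphi_\eta$ be the convolution of $u\mapsto\min(u,0)^2$ with
a smooth probability density supported in $[-\eta,\eta]$. Then
$0\le\varphi_\eta''\le2$, and $\varphi_\eta=0$ on $[\eta,\infty)$. Let $u_i$ be
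the eigenvalues of $M$, and let $E$ be its spectral projection for
$(-\infty,\eta)$. In an eigenbasis of $M$, the second derivative of
$\Tr\varphi_\eta(M)$ in the direction $M_a$ is
\[
\sum_{i,k}\frac{\varphi_\eta'(u_i)-\varphi_\eta'(u_k)}{u_i-u_k}(M_a)_{ik}^2
\le4\|EM_a\|_2^2 .
\]
The quotient is read as $\varphi_\eta''(u_i)$ if $u_i=u_k$. The inequality holds
because the quotient is at most $2$ and vanishes when $u_i,u_k\ge\eta$. By
\eqref{hankel} and \eqref{rows},
\[
\sum_a\|EM_a\|_2^2\le CL\big(\|EM\|_2^2+\|M^+\|_2^2\big).
\]
Also $\|EM\|_2^2\le\|M_-\|_2^2+\eta^2\Tr I$. Apply It\^o's formula to
$\Tr\varphi_\eta(M)$, take expectations, use Claim 1 and let $\eta\to0$. This
gives \eqref{gronwall}.\hfill$\square$

\medskip
The number $\|M_-\|_2$ is the Frobenius distance from $M$ to the positive
semidefinite cone. It therefore does not increase under $M\mapsto V^TMV$ when
$\|V\|_\infty\le1$. If $L'\le L$, then $\omega_{L'}\ge\omega_L$, so $M_t^{L'}$
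arises from $M_t^L$ in this way. So does the corner block $\ell_t(1)$. Thus
\begin{equation}\label{monotone}
\EE\|\ell_t(1)_-\|_2^2\le\Phi_{L'}(t)\le\Phi_L(t).
\end{equation}

Let $T:=\lceil C_1\rceil$, and for $0\le k\le T$ put
\[
L_k:=2^{T-k}\Big\lfloor\frac{d-4}{2^{T+1}}\Big\rfloor .
\]
We show by induction on $k$ that
\[
\Phi_{L_k}(k/T)\le2^k\beta e^{-4L_k}.
\]
For $k=0$ the left-hand side is zero by \ref{pc}. For the inductive step,
\eqref{monotone}, \eqref{gronwall} and Gr\"onwall's inequality give
\begin{align*}
\Phi_{L_{k+1}}\Big(\frac{k+1}T\Big)
&\le e^{L_k}\Big(\Phi_{L_k}\Big(\frac kT\Big)+\beta e^{-4L_k}\Big)\\
&\le2^{k+1}\beta e^{-3L_k}\le2^{k+1}\beta e^{-4L_{k+1}} .
\end{align*}
Since $T$ is a constant and $L_T\ge cn$, the case $k=T$ and \eqref{monotone}
prove the proposition.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Let $m$ be the size of $K$, and take the factorization of Lemma \ref{factor} for
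$\cX=\{0,3/\sqrt2\}^n$. By Lemma \ref{tracenorm}, $x^TAx\le18n^2$ for
$A\in K^\le$ and $x\in\cX$. Thus $\Tr U(A)\le18n^2$ and $\|Q(x)\|_2\le m$.

We view $Q$ and $xx^T$ as matrix-valued functions on the support of $\pi$. Define
the random linear functional
\[
\Lambda(f):=\ell_1^f(1).
\]
By Proposition \ref{moments}, the process $\ell_t^Q$ satisfies the assumptions of
Proposition \ref{positivity} with $\beta=Cm^2$. Assumption \ref{pc} holds because
$Q\succeq0$. Hence
\[
\EE\|\Lambda(Q)_-\|_2\le Cme^{-cn}.
\]
For almost every outcome, the linearity of $\Lambda$ and the factorization give
\[
\ip A{\Lambda(xx^T)}=\ip{U(A)}{\Lambda(Q)}\ge-18n^2\|\Lambda(Q)_-\|_2 .
\]
So if $m\le e^{c'n}$ for a sufficiently small constant $c'>0$, then
\begin{equation}\label{first}
\EE\,\ip A{\Lambda(xx^T)}\ge-C .
\end{equation}

Next we compare $\Lambda(xx^T)$ with $\ell(xx^T)$, where $\ell=\ell_1^1$. For
$|\gamma|\le2$ and $\deg p\le d-2$, put
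\[
\delta_t(p):=\ell_t^{y^\gamma}(p)-\ell_t^1(y^\gamma p).
\]
By Proposition \ref{moments}\ref{mom1}, $\delta_0=0$ and $\delta_t$ satisfies
\ref{pa}. It satisfies \ref{pb} with $\beta=Cn^3$. For the first term this is
Proposition \ref{moments}\ref{mom2}. For the second term it follows from the same
bound in degree $s+|\gamma|$, together with
$1/\alpha!\le n^2/(\alpha+\gamma)!$ for $|\alpha|\le d-2$. Proposition
\ref{positivity} applies to both $\delta_t$ and $-\delta_t$, and gives
\[
\EE\big(\Lambda(y^\gamma)-\ell(y^\gamma)\big)^2\le Cn^3e^{-cn}.
\]
Since $\|A\|_2\le4n$, we conclude from \eqref{first} that
\begin{equation}\label{second}
\EE\,\ip A{\ell(xx^T)}\ge-C .
\end{equation}

Write $A=\bar A+A^\circ$ with $\bar A=\EE A$. As $\ell^1_t(xx^T)$ is a
martingale, $\EE\,\ell(xx^T)=I+\frac12J$. Therefore
\[
\EE\,\ip A{\ell(xx^T)}-\EE\,\ip A{X+\tfrac12J}
=\EE\,\ip{A^\circ}{\ell(xx^T)-X},
\]
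where
\[
\ell(xx^T)-X=\tfrac12\ell(1)J+\frac{\one\,\ell(y)^T+\ell(y)\one^T}{\sqrt2}
+\big(\ell(yy^T)-X\big).
\]
The Gaussian Poincar\'e inequality gives
$\EE\ip{A^\circ}V^2\le\kappa^2\|V\|_2^2/n$ for every fixed matrix $V$. So each of
\[
\EE\ip{A^\circ}J^2,\qquad\EE|A^\circ\one|^2,\qquad\EE\|A^\circ\|_2^2
\]
is at most $\kappa^2n$. By the Cauchy--Schwarz inequality and Proposition
\ref{moments}\ref{mom3}, the three terms contribute $O(n^{1/2})$, $O(n^{2/3})$
and $O(n^{5/6})$. With \eqref{second}, this proves the theorem.
\end{proof}

\section{Volume radii estimates}\label{sec-volume}

\subsection{Spectrahedral shadows of subexponential size}
For $k\ge2$ define
\[
\Psi_k(M):=\Tr M+k\Tr M_-=\Tr M_++(k-1)\Tr M_-,\qquad
\Omega_k:=\{M\in\Sym_n\colon\Psi_k(M)\le1\}.
\]
For large $k$ the body $\Omega_k$ has almost the same volume radius as $\Delta$.

\begin{lemma}\label{soft}
For every $\eps>0$ there is $k\ge2$ such that
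$\Vol(\Omega_k)\le e^{3\eps N}\Vol(\Delta)$ for all $n$.
\end{lemma}

\begin{proof}
We have $\Omega_k\subseteq\Delta+\frac1{k-1}B_1$. By \eqref{covering}, the ball
$\frac1{k-1}B_1$ is covered by $\exp\big(Cn^2/(\eps(k-1))\big)$ translates of
$\frac\eps nB_\infty$. This number is at most $e^{\eps N}$ if $k$ is large.
Finally, $\Delta+\frac\eps nB_\infty\subseteq(1+2\eps)\Delta-\frac\eps nI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\ref{main1}]
Fix $0<\eps\le\frac12$, and let $k$ be as in Lemma \ref{soft}. We may assume that
$K$ has nonempty interior. We write $\Ent$ for differential entropy.

\medskip\noindent\textbf{Claim 1.} There are $\theta=\theta(\eps)>0$ and a
$(\theta n)^{-1/2}$-Lipschitz function $A(g)$ of a standard Gaussian vector, such
that $A\in K^\le$ almost surely and
\[
\Ent(A)\ge\log\Vol(K^\le)-2\eps N .
\]

\smallskip\noindent\textit{Proof of Claim 1.}
By Lemma \ref{tracenorm} and \eqref{covering}, there is $R=R(\eps)$ such that
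$K^\le$ is covered by at most $e^{\eps N}$ Frobenius balls of radius $R\sqrt n$.
One of them, with center $A_0$, meets $K^\le$ in a convex set $K_0$ with
$\Vol(K_0)\ge e^{-\eps N}\Vol(K^\le)$. Put $\theta:=\eps/R^2$, and let $A$ have
density proportional to $\exp(-\theta n\|A-A_0\|_2^2/2)$ on $K_0$. This weight
lies between $e^{-\eps N}$ and $1$. So the density is at most
$e^{\eps N}/\Vol(K_0)$, which gives the entropy bound. Now apply Theorem
\ref{caffarelli}; the boundary of $K_0$ has measure zero.\hfill$\square$

\medskip\noindent\textbf{Claim 2.} If $n\ge n_0(\eps)$ and $K$ has size at most
$e^{c(\eps)n}$, then there is a deterministic $A_1\in\Sym_n$ such that
\[
\EE\,\Psi_k(A+A_1)\le\tau:=(1+4\eps)\frac n2 .
\]

\smallskip\noindent\textit{Proof of Claim 2.}
Write $A=\bar A+A^\circ$ with $\bar A=\EE A$, and put $\eta:=\eps/k^2$. For
$B\in\Sym_n$ define
\[
\mathcal F(B):=\Tr B+\EE\max_{0\preceq Y\preceq kI}
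\Big(-\ip Y{A^\circ+B}-\frac\eta2\|Y\|_2^2\Big).
\]
Choosing for $Y$ the matrix $k$ times the negative spectral projection of
$A^\circ+B$ shows that
\begin{equation}\label{Flower}
\mathcal F(B)\ge\EE\,\Psi_k(A^\circ+B)-\frac{\eps n}2 .
\end{equation}
In particular, the convex function $\mathcal F$ is coercive. Let $B$ be a
minimizer.

The inner maximum is attained at a unique point $Y=Y(g)$, the Euclidean
projection of $-(A^\circ+B)/\eta$ onto the convex set $\{0\preceq Y\preceq kI\}$.
Hence $\mathcal F$ is differentiable with gradient $I-\EE Y$, and so $\EE Y=I$.
It follows that
\begin{equation}\label{Fupper}
\mathcal F(B)=\Tr B-\EE\ip Y{A^\circ+B}-\frac\eta2\EE\|Y\|_2^2
\le-\EE\ip Y{A^\circ}.
\end{equation}

Projections are $1$-Lipschitz, so $Y(g)$ has Lipschitz constant at most
$\eta^{-1}(\theta n)^{-1/2}$. Thus $A$ and $X:=(1-\eps)Y+\eps I$ satisfy the
assumptions of Theorem \ref{lifting}, with $\kappa$ depending only on $\eps$.
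That theorem gives
\[
-Cn^{5/6}\le\EE\ip A{X+\tfrac12J}
=\tfrac12\ip{\bar A}S+(1-\eps)\,\EE\ip Y{A^\circ}.
\]
Since $\ip{\bar A}S\le n$ and $(1-\eps)^{-1}\le1+2\eps$, we obtain from
\eqref{Flower} and \eqref{Fupper} that
\[
\EE\,\Psi_k(A^\circ+B)\le(1+3\eps)\frac n2+2Cn^{5/6}.
\]
Take $A_1:=B-\bar A$.\hfill$\square$

\medskip
Entropy is invariant under translations. The function $\Psi_k$ is positively
homogeneous, so $\int e^{-N\Psi_k/\tau}=N!\,(\tau/N)^N\Vol(\Omega_k)$. Gibbs'
inequality and Claim 2 give
\[
\Ent(A)\le\frac N\tau\,\EE\,\Psi_k(A+A_1)+\log\int e^{-N\Psi_k/\tau}
\le\log\Vol(\tau\Omega_k)+O(\log n).
\]
Combining this with Claim 1, Lemma \ref{soft} and \eqref{psd-volume}, we get
\[
\log\Vol(K^\le)\le\log\Vol(\psd_n^\le)+9\eps N+O(n\log n).
\]
As $\eps$ was arbitrary, \eqref{ratios} completes the proof.
\end{proof}

\subsection{The copositive cone}
For the lower bound we translate most of the positive semidefinite cone towards
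the origin while keeping it copositive. The underlying gap is the one found in
nonnegative principal component analysis \cite{MR16}.

\begin{proof}[Proof of Theorem \ref{main}\ref{main2}]
By Lemma \ref{tracenorm} and \eqref{covering}, $\COP_n^\le$ is covered by
$e^{Cn^2}$ translates of $B_\infty$. Since $B_\infty\subseteq2n\Delta-I$, the
upper bound follows from \eqref{psd-volume} and \eqref{ratios}.

Let $G$ be as in Theorem \ref{gordon}. By the formula for the Wishart density,
\[
A:=\tfrac12S^{-1/2}G^TGS^{-1/2}
\]
has density proportional to $e^{-\ip AS}$ on $\psd_n$. For a unit vector
$x\ge0$, let $x^\perp$ be its projection onto $\one^\perp$, and put
$u:=|x^\perp|$. Then
\[
x^TAx=\tfrac14|Gz|^2,\qquad z:=x^\perp+\sqrt{\tfrac2{n+2}}\,(x-x^\perp),
\]
and $x^TJx=n(1-u^2)$.

Put $b:=1/\sqrt2$ and fix a small $\delta>0$. For $b\le t<1$ let
\[
T_t:=\big\{x^\perp/|x^\perp|\colon x\ge0,\ |x|=1,\ |x^\perp|\ge t\big\}.
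\]
If $g_+$ is the coordinatewise positive part of $g$, then
$\ip g{x^\perp}\le|g_+|+|\ip g\one|/\sqrt n$. Hence $w(T_t)\le(b\sqrt n+1)/t$.

Apply Theorem \ref{gordon} for the finitely many $t\in(b+\delta\NN_0)\cap[b,1)$.
With probability $1-o(1)$, we have $|Gv|\ge\sqrt n(1-b/t-\delta)$ for all these
$t$ and all $v\in T_t$. If $u\ge b$, choosing $t\le u<t+\delta$ gives
$|Gx^\perp|\ge\sqrt n(u-b-2\delta)$. This inequality is trivial for $u<b$. With
probability $1-o(1)$ we also have $|Gz-Gx^\perp|\le\delta\sqrt n$ for all $x$,
because $x-x^\perp$ is a multiple of $\one$ of length at most $1$. So with
probability $1-o(1)$,
\begin{equation}\label{wishart}
x^TAx\ge\frac n4\big((u-b)_+^2-6\delta\big)\qquad\text{for all unit vectors }x\ge0 .
\end{equation}

For every $u\in[0,1]$,
\begin{equation}\label{elementary}
(u-b)_+^2+\tfrac18(1-u^2)\ge\tfrac3{56}.
\end{equation}
Indeed, for $u\le b$ the left-hand side is at least $\frac1{16}$. For $u\ge b$
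use $(u-b)^2-u^2/8\ge-b^2/7=-\frac1{14}$. Let
\[
A_2:=\frac n4\Big(\Big(6\delta-\frac3{56}\Big)I+\frac1{8n}J\Big).
\]
By \eqref{wishart} and \eqref{elementary}, $A+A_2$ is copositive with probability
$1-o(1)$. Therefore, for large $n$,
\[
\int_{\COP_n}e^{-\ip AS}\dd A\ge\tfrac12e^{-\ip{A_2}S}\int_{\psd_n}e^{-\ip AS}\dd A .
\]
From $\ip IS=3n$ and $\ip JS=n(n+2)$ we get
\[
-\ip{A_2}S=\frac{n^2}4\Big(\frac1{28}-18\delta\Big)+O(n)
=\Big(\frac1{56}-9\delta\Big)N+O(n).
\]
As $\delta$ was arbitrary, \eqref{ratios} gives the lower bound.
\end{proof}

\subsection{Parrilo's hierarchy}
The last part of the theorem needs only certificates with nonnegative
coefficients. We use the coefficient formula from the error analysis of Bomze and
de Klerk \cite{BdK02}.

\begin{proof}[Proof of Theorem \ref{main}\ref{main3}]
For $B\in\Sym_n$ and $\alpha\in\NN_0^n$ with $|\alpha|=r+2$, the coefficient of
$x^\alpha$ in $(\sum_ix_i)^r\,x^TBx$ is
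\begin{equation}\label{polya}
\frac{r!}{\alpha!}\Big(\alpha^TB\alpha-\sum_ib_{ii}\alpha_i\Big).
\end{equation}
If all these numbers are nonnegative, then $B\in K_n^{(r)}$.

Consider the linear map $A\mapsto B$ given by
\[
b_{ij}:=a_{ij}+\frac{a_{ii}+a_{jj}}{2r+2}.
\]
For this $B$, the expression in parentheses in \eqref{polya} equals
$\alpha^TA\alpha$. So the map sends $\COP_n$ into $K_n^{(r)}$. It is triangular,
with determinant $(1+\frac1{r+1})^n\ge1$. For copositive $A$,
\[
\ip BS=\ip AS+\frac{n+2}{r+1}\Tr A\le\Big(1+\frac{n+2}{2r+2}\Big)\ip AS .
\]
Hence
\[
\Vol(\COP_n^\le)\le\Big(1+\frac{n+2}{2r+2}\Big)^N\Vol\big((K_n^{(r)})^\le\big).
\]
Apply \eqref{ratios} and $N/(N-1)\le\frac32$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-parrilo}]
If $r=o(n)$, then $K_n^{(r)}$ contains $\psd_n$ and has size $e^{o(n)}$. So the
first limit follows from Theorem \ref{main}\ref{main1}. The second follows from
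part \ref{main3}.

Since $e^{-1/56}<0.99$, parts \ref{main1} and \ref{main2} show that a shadow with
$\vrad(K')\ge0.99\vrad(\COP_n')$ has size at least $e^{cn}$ for large $n$. By
part \ref{main3}, the cone $K_n^{(100n)}$ is such a shadow for large $n$, and its
size is $e^{O(n)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-prob}]
Replace $K$ by $K+\RR_{\ge0}J$, which increases the size by at most one. Let
$t\ge0$. The translate by $tJ$ of the set $\{A\in\cL\colon A+tJ\in K\}$ is
$(1+t)K'$. So for any fixed $\eps>0$, if $c$ is small and $n$ is large, Theorem
\ref{main}\ref{main1} and \ref{main2} give
\[
\mathbb P(A+tJ\in K)\le(1+t)^{N-1}\frac{\Vol K'}{\Vol\COP_n'}
\le\exp\Big(-\Big(\frac1{56}-t-\eps\Big)(N-1)\Big).
\]
These events increase with $t$, because now $J\in K$. Take $t=0$ and
$t=\frac1{100}$, with $\eps=10^{-4}$.
\end{proof}

\begin{thebibliography}{GJJPR20}

\bibitem[BKW21]{BKW21} A.\,S. Bandeira, D. Kunisky, A.\,S. Wein,
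\emph{Average-case integrality gap for non-negative principal component
analysis}, Mathematical and Scientific Machine Learning (MSML), 2021.

\bibitem[BHK+19]{BHK19} B. Barak, S. Hopkins, J. Kelner, P.\,K. Kothari,
A. Moitra, A. Potechin, \emph{A nearly tight sum-of-squares lower bound for the
planted clique problem}, SIAM J. Comput. 48 (2019), 687--735.

\bibitem[Ble06]{Ble06} G. Blekherman, \emph{There are significantly more
nonnegative polynomials than sums of squares}, Israel J. Math. 153 (2006),
355--380.

\bibitem[BKT22]{BKT} M. Bodirsky, M. Kummer, A. Thom, \emph{Spectrahedral shadows
and completely positive maps on real closed fields}, arXiv:2206.06312.

\bibitem[BdK02]{BdK02} I.\,M. Bomze, E. de Klerk, \emph{Solving standard
quadratic optimization problems via linear, semidefinite and copositive
programming}, J. Global Optim. 24 (2002), 163--185.

\bibitem[BDP15]{BDP15} J. Bri\"et, D. Dadush, S. Pokutta, \emph{On the existence
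of 0/1 polytopes with high semidefinite extension complexity}, Math. Program. 153
(2015), 179--199.

\bibitem[Caf00]{Caf00} L.\,A. Caffarelli, \emph{Monotonicity properties of
optimal transportation and the FKG and related inequalities}, Comm. Math. Phys.
214 (2000), 547--563.

\bibitem[Eld13]{Eld13} R. Eldan, \emph{Thin shell implies spectral gap up to
polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013),
532--569.

\bibitem[GJJPR20]{GJJPR20} M. Ghosh, F.\,G. Jeronimo, C. Jones, A. Potechin,
G. Rajendran, \emph{Sum-of-squares lower bounds for Sherrington--Kirkpatrick via
planted affine planes}, FOCS 2020.

\bibitem[Gor88]{Gor88} Y. Gordon, \emph{On Milman's inequality and random
subspaces which escape through a mesh in $\RR^n$}, Lecture Notes in Math. 1317,
Springer, 1988, 84--106.

\bibitem[GPT13]{GPT13} J. Gouveia, P.\,A. Parrilo, R.\,R. Thomas, \emph{Lifts of
convex sets and cone factorizations}, Math. Oper. Res. 38 (2013), 248--264.

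\bibitem[K\v SZ23]{KSZ23} I. Klep, T. \v Strekelj, A. Zalar, \emph{A random
copositive matrix is completely positive with positive probability},
arXiv:2305.16224.

\bibitem[KL26]{KL26} P.\,K. Kothari, A.\,D. Lin, \emph{Exponential lower bounds
on semidefinite programming relaxations for CSPs}, arXiv:2612.02300.

\bibitem[Kri79]{Kri79} J.-L. Krivine, \emph{Constantes de Grothendieck et
fonctions de type positif sur les sph\`eres}, Adv. Math. 31 (1979), 16--30.

\bibitem[Kun20]{Kun20} D. Kunisky, \emph{Positivity-preserving extensions of
sum-of-squares pseudomoments over the hypercube}, arXiv:2009.07269.

\bibitem[LT91]{LT91} M. Ledoux, M. Talagrand, \emph{Probability in Banach
Spaces}, Springer, 1991.

\bibitem[LRS15]{LRS15} J.\,R. Lee, P. Raghavendra, D. Steurer, \emph{Lower bounds
on the size of semidefinite progr}\emph{amming relaxations}, STOC 2015;
arXiv:1411.6317.

\bibitem[MRX20]{MRX20} S. Mohanty, P. Raghavendra, J. Xu, \emph{Lifting
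sum-of-squares lower bounds: degree-2 to degree-4}, STOC 2020; arXiv:1911.01411.

\bibitem[MR16]{MR16} A. Montanari, E. Richard, \emph{Non-negative principal
component analysis: message passing algorithms and sharp asymptotics}, IEEE
Trans. Inform. Theory 62 (2016),   1458--1484.

\bibitem[MK87]{MK87} K.\,G. Murty, S.\,N. Kabadi, \emph{Some NP-complete problems
in quadratic and nonlinear programming}, Math. Program. 39 (1987), 117--129.

\bibitem[Par00]{Par00} P.\,A. Parrilo, \emph{Structured semidefinite programs and
semialgebraic geometry methods in robustness and optimization}, Ph.D. thesis,
California Institute of Technology, 2000.

\bibitem[SZ26]{SZ26} J. Shen, H. Zhong, \emph{Explicit separators for consecutive
levels of Parrilo's sum-of-squares hierarchy over the copositive cone},
arXiv:2608.27743.

\end{thebibliography}

\end{document}
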